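\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pre}{\mathbf{Pre}}
\newcommand{\DG}{\mathbf{DGCat}}
\newcommand{\Aw}{\mathbf{A_\infty Cat}^{\rm w}}
\newcommand{\QE}{\mathcal{QE}}
\newcommand{\HE}{\mathcal{HE}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}

\title{$A_\infty$-pre-categories over a ring, and\\ a conjecture of Kontsevich and Soibelman}
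\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $A_\infty$-pre-category has its operations defined only on `transversal' sequences of objects, as happens in Lagrangian Floer theory. Kontsevich and Soibelman conjectured that over any graded commutative ring $k$, pre-categories and unital $A_\infty$-categories have the same quasi-equivalence classes. Efimov proved this when $k$ is a field.

We prove the conjecture for every $k$, with no flatness hypothesis. We strengthen it to an equivalence of $\infty$-categories, and describe the mapping spaces explicitly. We also determine when the given operations extend unchanged to a cohomologically unital $A_\infty$-category. Following Joyce, we work first up to chain homotopy equivalence, where no tensor product has to be derived, and pass to quasi-equivalences afterwards.
\end{abstract}

\tableofcontents

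\section{Introduction}

\emph{$A_\infty$-pre-categories} were introduced by Kontsevich and Soibelman \cite[\S4.3]{KS} in 2000, to deal with transversality in the definition of Fukaya categories. The Floer complex of two Lagrangians is defined when they meet transversely, and the higher products are defined for sequences in general position. So the geometry directly provides only part of an $A_\infty$-category, usually without endomorphisms or identities. Pre-categories have since been used in proofs of mirror symmetry, for example by Abouzaid \cite{Ab}.

Kontsevich and Soibelman conjectured that the missing part can always be supplied, uniquely up to quasi-equivalence, over any graded commutative ring. Efimov \cite{Ef} proved this over a field in 2009. His proof uses minimal models, which need not exist over $\Z$. As far as we know, the general case has remained open.

We settle it using an idea from Joyce's work \cite{Jo} on $\infty$-categories of $A_\infty$-categories. He inverts \emph{homotopy equivalences} before quasi-equivalences, since constructions made by hand then have the correct homotopy type without cofibrant replacement. We show that if the quasi-isomorphisms of a pre-category act by chain homotopy equivalences, then an explicit dg-category, given by generators and differentials, supplies the missing part. The general case follows by resolution.

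\subsection{Background on $A_\infty$-pre-categories}

Fix a graded commutative ring $k$. A \emph{complex} is a dg $k$-module, and composition is written from left to right. The next two definitions are those of \cite[\S4.3]{KS}, in the form given in \cite[\S2.3]{Ef}.

\begin{dfn}
A \emph{non-unital pre-category} $\C$ over $k$ consists of:
\begin{itemize}
\item[(a)] A set of objects, and a set $T$ of finite nonempty sequences of objects, called \emph{transversal}. We require $T$ to contain all one-term sequences, and to be closed under taking nonempty subsequences. We say that $S=(X_0,\ldots,X_n)$ has \emph{length} $n$.
\item[(b)] A graded $k$-module $\C(X,Y)$ for each transversal pair $(X,Y)$.
\item[(c)] For each transversal $(X_0,\ldots,X_n)$ with $n\ge1$, a map of degree $2-n$
\[
m_n:\C(X_0,X_1)\otimes\cdots\otimes\C(X_{n-1},X_n)\longrightarrow\C(X_0,X_n).
\]
The $A_\infty$-relation must hold on each transversal sequence.
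\end{itemize}
An \emph{$A_\infty$-functor} $F:\C\to\D$ is a map on objects preserving transversality, with maps $F_n$ on transversal sequences satisfying the usual equations. It is \emph{strict} if $F_n=0$ for $n\ge2$.
\end{dfn}

\begin{dfn}
A closed $f\in\C(X,Y)$ of degree 0 is a \emph{quasi-isomorphism} if
\begin{equation}\label{mult}
m_2(-,f):\C(V,X)\to\C(V,Y),\qquad m_2(f,-):\C(Y,Z)\to\C(X,Z)
\end{equation}
are quasi-isomorphisms of complexes whenever $(V,X,Y)$, respectively $(X,Y,Z)$, is transversal.

We call $\C$ a \emph{pre-category} if it has the \emph{extension property}: given an object $X$ and finitely many transversal sequences $S_i$, there are quasi-isomorphisms $X_-\to X\to X_+$ with every $(X_-,S_i,X_+)$ transversal.

A \emph{functor} of pre-categories is an $A_\infty$-functor preserving quasi-isomorphisms. It is a \emph{quasi-equivalence} if each $F_1$ is a quasi-isomorphism of complexes, and each object of the target is joined to an object in the image by a chain of quasi-isomorphisms. Write $\Pre$ for the category of pre-categories and functors, and $\QE$ for the quasi-equivalences.
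\end{dfn}

An $A_\infty$-category $\A$ has \emph{weak identities} if $H^*(\A)$ is unital. It is then a pre-category with all sequences transversal. Its quasi-isomorphisms are the closed morphisms invertible in $H^0(\A)$, and `quasi-equivalence' has its usual meaning. Such $\A$ form a full subcategory $\Aw\subset\Pre$. It contains the category $\DG$ of dg-categories and dg-functors.

\begin{conj}[Kontsevich--Soibelman {\cite[\S4.3]{KS}}; see {\cite[Conj.~1.1]{Ef}}]\label{conj}
Over any graded commutative ring, quasi-equivalence classes of pre-categories are in bijection with quasi-equivalence classes of $A_\infty$-categories with strict (or weak) identities.
\end{conj}

Recall that a complex $P$ is \emph{h-projective} if $\Hom(P,N)$ is acyclic for all acyclic $N$. A quasi-isomorphism of h-projective complexes is a chain homotopy equivalence.

\begin{dfn}
A pre-category $\C$ is \emph{strong} if the maps \eqref{mult} are chain homotopy equivalences for every quasi-isomorphism $f$. It is \emph{h-projective} if all $\C(X,Y)$ are. This gives full subcategories $\Pre^{\rm hp}\subset\Pre^{\rm s}\subset\Pre$. Every dg-category is strong.

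A quasi-equivalence $F$ of strong pre-categories is a \emph{homotopy equivalence} if each $F_1$ is a chain homotopy equivalence. Write $\HE$ for this class.
\end{dfn}

\subsection{Theorems about $A_\infty$-pre-categories}

All four theorems hold over every graded commutative ring $k$.

\begin{thm}\label{thmA}
Conjecture \ref{conj} is true. More precisely, the natural maps between the sets of quasi-equivalence classes of dg-categories, of strictly unital $A_\infty$-categories, of $A_\infty$-categories with weak identities, and of pre-categories, are bijections.
\end{thm}

Here classes are formed using zigzags of dg-functors, strictly unital functors, and so on, respectively. The next two theorems concern morphisms and higher homotopies as well as objects, and seem to be new even over a field. We write $\mathbf C[\mathcal W^{-1}]$ for the $\infty$-categorical localization.

\begin{thm}\label{thmB}
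{\bf(a)} The inclusions induce equivalences of $\infty$-categories
\[
\DG[\QE^{-1}]\to\Aw[\QE^{-1}]\to\Pre[\QE^{-1}]\leftarrow\Pre^{\rm hp}[\QE^{-1}].
\]
{\bf(b)} The inclusion induces an equivalence $\DG[\HE^{-1}]\to\Pre^{\rm s}[\HE^{-1}]$.
\end{thm}

For a pre-category $\C$ and a dg-category $\B$, the functors $\C\to\B$ form a dg-category $\Fun(\C,\B)$, defined in \S\ref{sec2} using transversal sequences only. Write $\Gamma(\C,\B)$ for the maximal Kan complex in its nerve.

\begin{thm}\label{thmC}
Let $\B$ be a dg-category.
\begin{itemize}
\item[{\bf(a)}] If $\C$ is strong then $\Map_{\Pre^{\rm s}[\HE^{-1}]}(\C,\B)\simeq\Gamma(\C,\B)$.
\item[{\bf(b)}] If $\C$ is h-projective then $\Map_{\Pre[\QE^{-1}]}(\C,\B)\simeq\Gamma(\C,\B)$.
\end{itemize}
\end{thm}

In geometry one would prefer to keep the complexes and operations one has. As in \cite[\S4.1]{Jo}, an $A_\infty$-category is \emph{cohomologically unital} if each object has a closed endomorphism of degree 0 which acts on both sides by maps chain homotopic to the identity. A \emph{completion} of a pre-category $\C$ is a cohomologically unital $A_\infty$-category $\bar\C$ with the same objects, whose modules and operations \emph{equal} those of $\C$ on transversal sequences, and such that the quasi-isomorphisms of $\C$ are invertible in $H^0(\bar\C)$. The inclusion $\C\to\bar\C$ is then a quasi-equivalence.

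\begin{thm}\label{thmD}
A pre-category $\C$ has a completion if and only if it is strong. In that case we may take each $\bar\C(X,Y)$ to be one of the complexes $\C(X,Z)$.
\end{thm}

For instance, a pre-category over $\Z$ whose complexes are free of finite rank has a completion with the same property. Example \ref{exa} gives a pre-category over $\Z$ whose operations extend to no $A_\infty$-category at all.

\subsection{Relation to other work in the literature}

\subsubsection{Comparison with Joyce \cite{Jo}}

Joyce constructs an explicit quasicategory of strictly unital $A_\infty$-categories over a commutative ring, and identifies it with the localization at homotopy equivalences. He does not consider pre-categories. We take three things from his work.

The first is the strategy described above, which gives Theorem \ref{env}. The second is his way of filling horns \cite[\S10.4]{Jo}: one solves for two operations together, and an invertible morphism lets one of them absorb the obstruction to the other. We use this in \S\ref{pf1} and \S\ref{pf4}. The third is his computation of mapping spaces without a model structure \cite[\S9.2]{Jo}, by combining a simplicial resolution going back to Holstein \cite{Ho} with the Derived Mapping Space Lemma of Arakawa--Carranza--Kapulkin \cite{ACK}. We follow it to prove Theorem \ref{thmC}.

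For ungraded $k$, Theorem \ref{thmB}(a) and \cite[\S9.2]{Jo} identify $\Pre[\QE^{-1}]$ with the full subcategory of Joyce's quasicategory on the h-projective objects with split units. The first equivalence in Theorem \ref{thmB}(a) is then due to Canonaco--Ornaghi--Stellari \cite[Th.~A]{COS}.

\subsubsection{Comparison with Efimov \cite{Ef}}

Efimov proves Theorem \ref{thmA} over a field. He passes to minimal models, and shows that the Hochschild cohomology of a graded pre-category is invariant under equivalence. We use neither step. However, we share with \cite[\S3.4]{Ef} the device of coning off the finitely many sequences involved in a given chain.

\subsubsection{Comparison with constructions in Floer theory}

Avoiding non-transverse intersections by localizing a directed category is an idea of Abouzaid and Seidel. Ganatra--Pardon--Shende \cite{GPS} develop it axiomatically for wrapped Fukaya categories, and Morimura \cite{Mo} studies the universal property of their construction. Hanlon \cite[App.~A]{Ha} compares localization with suitably ordered pre-categories. Our envelope $L(\C)$ is a localization in this spirit, but needs no ordering or cofinal sequences.

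Mamaev \cite[\S5.1]{Ma} studies pre-categories over a ring with `enough homotopy equivalences', mostly with transversality invariant under permutations. Our notion of strong pre-category is a condition of the same kind. Inverting a morphism by attaching cells goes back to Kontsevich and Drinfeld; see \cite{Dr}.

\subsection{Remarks on set theory, and conventions}

Objects always form a set. Efimov's theorem is for essentially small pre-categories, which he reduces to small ones \cite[\S3.1]{Ef}. A pre-category with a proper class of objects is small in a larger universe, and our results apply there.

Tensor products are over $k$ and are never derived. We use the Koszul sign rule, and $s$ is the suspension, of degree $-1$. Taking $k=k_0[u^{\pm1}]$ with $\deg u=2$ covers $\Z/2$-graded theories. There is no curvature $m_0$.

\section{Complexes, bar constructions and functor categories}\label{sec2}

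We use the following standard facts. Parts (b) and (c) are often applied to the cone of a filtered map.

\begin{lem}\label{filt}
{\bf(a)} An injective (surjective) chain map which splits as a map of graded modules is a chain homotopy equivalence if and only if its cokernel (kernel) is contractible.

{\bf(b)} A complex is contractible if it has an exhaustive filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$, split as graded modules, with contractible quotients.

{\bf(c)} A complex is acyclic if it has a complete filtration $F^0\supset F^1\supset\cdots$ with acyclic quotients.
\end{lem}

\begin{dfn}
Let $\C$ be a non-unital pre-category. For transversal $S=(X_0,\ldots,X_n)$ put
\[
\C_S=s\C(X_0,X_1)\otimes\cdots\otimes s\C(X_{n-1},X_n),
\]
with $\C_S=k$ if $n=0$. This is a complex under $m_1$, and we write $\partial_0$ for the differential on complexes of maps out of it. Let ${\rm B}^+\C=\bigoplus_{S\in T}\C_S$, and let ${\rm B}\C$ be the part of positive length. As $T$ is closed under subsequences, deconcatenation and the $m_n$ make ${\rm B}^+\C$ a dg-cocategory. Write $b$ for its differential.

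Let $\B$ be a dg-category and $G,G'$ be maps from the objects of $\C$ to those of $\B$. A \emph{cochain} is a family $t_S:\C_S\to\B(GX_0,G'X_n)$ for $S\in T$. Cochains have a convolution product, and a differential $\partial$ induced by $b$ and the differential of $\B$. An $A_\infty$-functor $\C\to\B$ is a map on objects with a cochain $G$ of degree 1, zero in length 0, such that $\partial G+GG=0$.

The objects of $\Fun(\C,\B)$ are the $A_\infty$-functors preserving quasi-isomorphisms. Morphisms $G\to G'$ are cochains, with differential
\[
t\longmapsto\partial t+Gt-(-1)^{|t|}tG'.
\]
\end{dfn}

Each morphism complex of $\Fun(\C,\B)$ has a complete filtration by length. The quotients are products of complexes $\Hom(\C_S,\B(GX_0,G'X_n))$ with differential $\partial_0$.

\begin{lem}\label{pointwise}
A closed morphism $t$ of degree $0$ in $\Fun(\C,\B)$ is invertible in $H^0$ if and only if each length zero component $t_X$ is invertible in $H^0(\B)$.
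\end{lem}

\begin{proof}
If the $t_X$ are invertible, composition with $t$ is a chain homotopy equivalence on the quotients of the filtration. So it is a quasi-isomorphism by Lemma \ref{filt}(c), and we apply the Yoneda Lemma. The converse is clear.
\end{proof}

\begin{lem}\label{transport}
Let $F:\C\to\D$ be an $A_\infty$-functor of non-unital pre-categories which is the identity on objects and on the set $T$, with each $F_1$ a quasi-isomorphism. Then a closed $f$ of degree $0$ is a quasi-isomorphism if and only if $F_1f$ is. Also $\C$ is a pre-category if and only if $\D$ is, and then $F$ is a quasi-equivalence. If each $F_1$ is a chain homotopy equivalence, then $\C$ is strong if and only if $\D$ is.
\end{lem}

\begin{proof}
Up to chain homotopy, the maps \eqref{mult} depend only on the class of $f$, and $F_1$ intertwines those for $f$ and $F_1f$, by the equation for $F_2$. Finally $F_1$ is bijective on $H^0$.
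\end{proof}

\section{The dg envelope of a pre-category}\label{sec3}

\subsection{The envelope of a strong pre-category}

\begin{dfn}
Let $\A$ be a dg-category and $W$ a family of closed morphisms of degree 0. Form $\A\langle W\rangle$ by freely adjoining, for each $f:X\to Y$ in $W$, morphisms $g,g':Y\to X$ of degree 0 and $h:X\to X$, $h':Y\to Y$ of degree $-1$, with
\[
dg=dg'=0,\qquad dh=fg-1_X,\qquad dh'=g'f-1_Y.
\]
A dg-functor $\A\to\B$ extends to $\A\langle W\rangle$ if and only if it takes $W$ to isomorphisms in $H^0(\B)$.

For a non-unital pre-category $\C$, let $U(\C)$ be the cobar construction of ${\rm B}\C$. It is the free unital graded category on $s^{-1}{\rm B}\C$, with the differential for which the inclusion of the generators is an $A_\infty$-functor $\eta:\C\to U(\C)$. Dg-functors $U(\C)\to\B$ correspond to $A_\infty$-functors $\C\to\B$.

The \emph{envelope} of a pre-category $\C$ is
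\[
L(\C)=U(\C)\bigl\langle\,\eta_1f:f\text{ a quasi-isomorphism in }\C\,\bigr\rangle.
\]
This is a functor $L:\Pre\to\DG$, and $\eta:\C\to L(\C)$ is a natural functor of pre-categories which is the identity on objects.
\end{dfn}

The next theorem is the main step of the paper. It is proved in \S\ref{pf2}.

\begin{thm}\label{env}
If $\C$ is strong then $\eta:\C\to L(\C)$ is a homotopy equivalence.
\end{thm}

Thus every morphism complex of $L(\C)$ is known. Given any $X,Y$, choose a quasi-isomorphism $e:Y\to Z$ with $(X,Z)$ transversal. Then $\eta_1$ and multiplication by $\eta_1e$ are chain homotopy equivalences
\begin{equation}\label{compute}
\C(X,Z)\longrightarrow L(\C)(X,Z)\longleftarrow L(\C)(X,Y).
\end{equation}

\begin{cor}\label{reflect}
A functor $F:\C\to\D$ of strong pre-categories is a quasi-equivalence (homotopy equivalence) if and only if $L(F)$ is. In particular $\HE$ has the two out of three property.
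\end{cor}

\begin{proof}
The conditions on morphism complexes agree by Theorem \ref{env} and \eqref{compute}. Objects of $\D$ joined by a chain of quasi-isomorphisms are isomorphic in $H^0(L(\D))$. Conversely, let $X\cong Y$ in $H^0(L(\D))$, and choose a quasi-isomorphism $Y\to Z$ with $(X,Z)$ transversal. By Theorem \ref{env} the composite isomorphism $X\to Z$ is the class of $\eta_1f$ for a closed $f\in\D(X,Z)$, and $f$ is a quasi-isomorphism. So the conditions on objects agree too.
\end{proof}

For a dg-category $\B$, let $\hat\B=\B\langle W\rangle$, with $W$ the set of all quasi-isomorphisms of $\B$. The identity of $\B$ gives a dg-functor $U(\B)\to\B$, and hence $L(\B)\to\hat\B$. The next result is proved in \S\ref{pf1}.

\begin{prop}\label{hat}
The natural dg-functors $L(\B)\to\hat\B\leftarrow\B$ are homotopy equivalences.
\end{prop}

\subsection{Resolutions}

General pre-categories are reduced to strong ones by the following, proved in \S\ref{pf3}.

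\begin{prop}\label{res}
There are functors $R,Q:\Pre\to\Pre$ preserving quasi-equivalences, and natural quasi-equivalences
\[
\C\xrightarrow{\ \iota\ }R(\C)\xleftarrow{\ p\ }Q(\C)
\]
which are the identity on objects and on transversal sequences. Each $\iota_1$ is a chain homotopy equivalence, and $Q(\C)$ is h-projective.
\end{prop}

\subsection{Completions}

\begin{proof}[Proof of Theorem \ref{thmD}]
In a cohomologically unital $A_\infty$-category, a morphism invertible in $H^0$ acts by chain homotopy equivalences. So if $\C$ has a completion, it is strong.

Conversely, let $\C$ be strong. For a transversal pair put $\bar\C(X,Y)=\C(X,Y)$. For any other pair put $\bar\C(X,Y)=\C(X,Z)$, with $Z$ as in \eqref{compute}. In either case we have a chain homotopy equivalence $\bar\C(X,Y)\to L(\C)(X,Y)$, equal to $\eta_1$ in the first. Regard it as a closed map $\tau_1$ of degree 1 on $s\bar\C(X,Y)$.

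We construct the components $b_S$ of a bar differential for $\bar\C$, and $\tau_S$ of an $A_\infty$-functor $\tau:\bar\C\to L(\C)$, by induction on the length $n\ge2$ of $S$, as in Kadeishvili \cite{Ka}. If $S$ is transversal we use the components of $\C$ and $\eta$. The equations on $S$ involve only subsequences of $S$, so they hold.

Otherwise, first set $b_S=\tau_S=0$. Let $A_S,E_S$ be the components on $\bar\C_S$ of $b^2$ and of $E=d\tau+\tau b+\tau\tau$. Both $b^2$ and $E$ vanish in smaller length. So the identities $[b,b^2]=0$ and $dE-Eb=E\tau-\tau E-\tau b^2$ give $\partial_0A_S=0$ and $\partial_0E_S=-\tau_1A_S$. Thus $(A_S,E_S)$ is a cycle for
\[
D(\beta,\gamma)=(\partial_0\beta,\ \partial_0\gamma+\tau_1\beta).
\]
This is the differential on maps from $\bar\C_S$ to the cone of $\tau_1$, which is contractible. Changing $(b_S,\tau_S)$ adds $D(b_S,\tau_S)$ to $(A_S,E_S)$, so we can make both vanish.

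The resulting $\tau$ is a chain homotopy equivalence on all morphism complexes, and intertwines multiplications up to homotopy. Hence $\bar\C$ is cohomologically unital, and the quasi-isomorphisms of $\C$ are invertible in $H^0(\bar\C)$.
\end{proof}

\begin{ex}\label{exa}
Let $k=\Z$ and let $\ell$ be a prime. Take the objects of $\C$ to be the integers. Call a sequence transversal if it is strictly increasing and does not contain all of $0,1,2$. Let $\C(0,2)$ be $\Z\xrightarrow{\ell}\Z$ in degrees $-1,0$, and let $\C(i,j)=\Z/\ell$ for all other $i<j$.

No transversal triple begins with 0 and ends with 2. So we can define $m_2$ by mapping both inputs to $\Z/\ell$ and multiplying, and put $m_n=0$ for $n\ge3$. Each $1\in\C(i,j)$ is a quasi-isomorphism. The extension property holds with $X_\pm=\pm N$ for $N$ large.

Suppose the operations extend to all sequences. On $(0,1,2)$ the map $m_2:\Z/\ell\otimes\Z/\ell\to\Z$ must vanish. The $A_\infty$-relation on $(0,1,2,3)$ then gives $m_2(1,m_2(1,1))=0$ in $\C(0,3)$. But this product is 1. So there is no extension, even without units.
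\end{ex}

\section{$\infty$-categories of pre-categories}\label{sec4}

\subsection{Equivalences of $\infty$-categories}

Suppose we have functors in both directions between two categories, preserving given classes of weak equivalences, whose composites are joined to the identities by zigzags of natural weak equivalences. Then they induce inverse equivalences of the localizations \cite{DK}. They also induce inverse bijections on classes of objects under zigzags of weak equivalences.

\begin{proof}[Proof of Theorem \ref{thmB}]
For (b), use the inclusion and $L$. Here $L$ preserves $\HE$ by Corollary \ref{reflect}, and the zigzags are given by Theorem \ref{env} and Proposition \ref{hat}.

For (a), let $\mathbf P$ be $\Pre$ or $\Aw$. The functor $LQ:\mathbf P\to\DG$ preserves $\QE$, by Proposition \ref{res} and Corollary \ref{reflect}. For $\C\in\mathbf P$ we have natural quasi-equivalences in $\mathbf P$
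\begin{equation}\label{zig1}
\C\longrightarrow R(\C)\longleftarrow Q(\C)\longrightarrow LQ(\C).
\end{equation}
If $\B$ is a dg-category, then $\B$, $R(\B)$ and $Q(\B)$ are strong. So we have natural quasi-equivalences in $\DG$
\begin{equation}\label{zig2}
LQ(\B)\longrightarrow LR(\B)\longleftarrow L(\B)\longrightarrow\hat\B\longleftarrow\B.
\end{equation}
Hence $\DG[\QE^{-1}]\simeq\mathbf P[\QE^{-1}]$ in both cases. For $\Pre^{\rm hp}$, use $Q$ and the first two arrows of \eqref{zig1}, noting that $R(\C)$ is h-projective when $\C$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The same zigzags show that $\DG$, $\Aw$ and $\Pre$ have the same quasi-equivalence classes. It remains to see that every strictly unital $\A$ has a strictly unital quasi-equivalence to a dg-category.

Use the Yoneda functor to the dg-category of representable $A_\infty$-modules \cite[Ch.~I]{Se}, which is strictly unital. On morphism complexes its cone is contracted by inserting an identity as the last argument of a cochain, which works over any $k$.
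\end{proof}

\subsection{Mapping spaces}

We use \cite[Th.~2.2]{ACK} in the following form, taken from \cite[\S2.6]{Jo}.

\begin{thm}\label{dms}
Let $\mathcal W$ be a class of morphisms in a category $\mathbf C$, containing the isomorphisms and having the two out of three property. Let $\mathcal S$ be a simplicial object of $\mathbf C$ whose simplicial operators lie in $\mathcal W$. Suppose that $X\mapsto\Hom_{\mathbf C}(X,\mathcal S[\bullet])$ takes $\mathcal W$ to weak homotopy equivalences. Then
\[
\Map_{\mathbf C[\mathcal W^{-1}]}(X,\mathcal S[0])\simeq\Hom_{\mathbf C}(X,\mathcal S[\bullet])\quad\text{for all }X.
\]
\end{thm}

Let $k[N]$ be the linearization of the ordered set $[N]$. The $N$-simplices of the nerve of a dg-category $\B$ are the strictly unital $A_\infty$-functors $k[N]\to\B$. A quasi-equivalence of dg-categories induces a homotopy equivalence of the maximal Kan complexes in their nerves \cite[\S4.8]{Jo}.

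\begin{dfn}[{\cite{Ho}, \cite[\S9.2]{Jo}}]
Let $\mathcal S_\B[N]$ be the dg-category of $N$-simplices $x$ of the nerve of $\B$ whose edges are invertible in $H^0(\B)$. Its morphisms $x\to y$ are the strictly unital cochains. These are families of elements $u_I\in\B(x_{\min I},y_{\max I})$, with degree shifted by $|I|-1$, indexed by the nonempty $I\subseteq[N]$. This is a simplicial object of $\DG$, with $\mathcal S_\B[0]=\B$.
\end{dfn}

\begin{lem}\label{simp}
{\bf(a)} The simplicial operators of $\mathcal S_\B$ are homotopy equivalences.

{\bf(b)} There is an isomorphism $\Hom_{\Pre}(\C,\mathcal S_\B[\bullet])\cong\Gamma(\C,\B)$, natural in $\C$.
\end{lem}

\begin{proof}
(a) Evaluation at $N$ is surjective on objects, and graded split surjective on morphisms. Filter its kernel by the size of $J=I\setminus\{N\}$, which is nonempty. Each $J$ contributes the two components $u_J,u_{J\cup\{N\}}$ to a quotient of this finite filtration. They form a shifted cone of multiplication by the edge $y_{\max J}\to y_N$, which is contractible. So evaluation is a homotopy equivalence, and hence so is its section, the degeneracy $\B\to\mathcal S_\B[N]$. Every simplicial operator commutes with these degeneracies.

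(b) An $N$-simplex on either side consists of objects $x_i(X)$ of $\B$, and a solution of the Maurer--Cartan equation in $\B$-valued cochains on $C_*(\Delta^N)\otimes{\rm B}^+\C$. Here $C_*$ denotes normalized chains. The two sides differ by exchanging the tensor factors, which respects the simplicial operators.

By Lemma \ref{pointwise}, and the same argument in $\mathcal S_\B[N]$, both sides impose the same two conditions. These are that each vertex $i$ gives an $A_\infty$-functor preserving quasi-isomorphisms, and that each edge $x_i(X)\to x_j(X)$ is invertible in $H^0(\B)$.
\end{proof}

The next result is proved in \S\ref{pf4} and \S\ref{pf5}.

\begin{prop}\label{inv}
{\bf(a)} Let $\C$ be a pre-category and $\Phi:\A\to\A'$ a quasi-equivalence in $\DG$. If $\Phi$ is a homotopy equivalence, or $\C$ is h-projective, then $\Phi_*:\Fun(\C,\A)\to\Fun(\C,\A')$ is a quasi-equivalence.

{\bf(b)} If $F:\C\to\C'$ is a homotopy equivalence of strong pre-categories, then $F^*:\Fun(\C',\B)\to\Fun(\C,\B)$ is a quasi-equivalence for every dg-category $\B$.
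\end{prop}

\begin{proof}[Proof of Theorem \ref{thmC}]
For (a), apply Theorem \ref{dms} to $\mathcal S_\B$ in $(\Pre^{\rm s},\HE)$. Its hypotheses hold by Corollary \ref{reflect}, Lemma \ref{simp} and Proposition \ref{inv}(b).

For (b), by \eqref{zig2} and Proposition \ref{inv}(a) we may replace $\B$ by $LQ(\B)$, which is h-projective by \eqref{compute}. Then $\mathcal S_\B$ lies in $\Pre^{\rm hp}$, where $\QE=\HE$. So the same argument computes the mapping space in $\Pre^{\rm hp}[\QE^{-1}]$, which is equivalent to $\Pre[\QE^{-1}]$ by Theorem \ref{thmB}(a).
\end{proof}

\section{Proofs of results in \S\ref{sec3} and \S\ref{sec4}}

\subsection{A lifting lemma, and proof of Proposition \ref{hat}}\label{pf1}

A left dg module $M$ over $\A$ has action maps $\A(X,Y)\otimes M(Y)\to M(X)$. The next lemma says that a homotopy coherent map of $\A$-modules automatically commutes, up to homotopy, with the adjoined inverses.

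\begin{lem}\label{lift}
Let $\A'=\A\langle W\rangle$, and let $M,M'$ be left dg $\A'$-modules. Let $P$ be a left dg $\A$-module having $M'$ as a submodule with quotient $sM$, such that $P(V)=M'(V)\oplus sM(V)$ as graded $k$-modules. Define $\theta:M(V)\to M'(V)$ by $d(sx)=\theta(x)-s\,dx$. Then for each closed $e\in M(Y)$ of degree $0$, the chain maps
\[
\A'(X,Y)\longrightarrow M'(X),\qquad u\mapsto\theta(ue)\quad\text{and}\quad u\mapsto u\theta(e)
\]
are chain homotopic.
\end{lem}

\begin{proof}
We first extend the action on $P$ to $\A'$, compatibly with the actions on $M'$ and $sM$. Let $\E(X,Y)$ be the complex of $k$-linear maps $P(Y)\to P(X)$ taking $M'(Y)$ into $M'(X)$. Put
\[
\E_0(X,Y)=\Hom(M'(Y),M'(X))\times\Hom(sM(Y),sM(X)).
\]
The dg-functor $\E\to\E_0$ is surjective on morphisms, and its kernel $K$ has square zero. So $K$ is an $\E_0$-bimodule. We are given compatible dg-functors $\A\to\E$ and $\A'\to\E_0$, and must lift the new generators to $\E$.

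Let $f:X\to Y$ lie in $W$. The required equations for $(g,h)$ say that $D(g,h)=(0,1_X)$, where
\[
D(g,h)=(dg,\ fg-dh),\qquad D^2=0.
\]
Choose any lifts $(\tilde g,\tilde h)$ to $\E$. The error $D(\tilde g,\tilde h)-(0,1_X)$ is a cycle in the cone of multiplication by $f$ from $K(Y,X)$ to $K(X,X)$. This cone is acyclic, as $f$ is invertible in $H^0(\E_0)$. So we can correct $(\tilde g,\tilde h)$ by elements of $K$ to remove the error. The pair $(g',h')$ is treated in the same way.

Now $P$ is an $\A'$-module. Define $H:\A'(X,Y)\to M'(X)$ by
\[
u\cdot se=(-1)^{|u|}\bigl(H(u)+s(ue)\bigr).
\]
Since $d(se)=\theta(e)$, the $M'$-component of the Leibniz rule for $u\cdot se$ reads
\[
dH(u)+H(du)=u\theta(e)-\theta(ue).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{hat}]
Let $j:\B\to\hat\B$ be the inclusion. Choosing inverses in $\B$ gives a dg-functor $r:\hat\B\to\B$ with $rj=\id$. Fix $Y$. Let $M'=\hat\B(-,Y)$, and let $M$ be the same complexes with $u$ acting as $jr(u)$. These modules agree over $\B$; let $P$ be the cone of the identity between them.

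Lemma \ref{lift} with $e=1_Y$ shows that $jr\simeq\id$ on $\hat\B(X,Y)$. So $j$ is a homotopy equivalence. The map $L(\B)\to\hat\B$ precomposed with $\eta_1$ is $j$, so it is one too, by Theorem \ref{env}. (The proof of that theorem uses only Lemma \ref{lift}.)
\end{proof}

\subsection{Proof of Theorem \ref{env}}\label{pf2}

Write $L=L(\C)$, and fix a transversal pair $(X,Y)$. We must show that $\eta_1:\C(X,Y)\to L(X,Y)$ is a chain homotopy equivalence.

A \emph{finite part} $\phi$ consists of a finite set $T_\phi\subset T$, closed under subsequences and containing $(X,Y)$, and a finite set $W_\phi$ of quasi-isomorphisms of $\C$ lying over pairs in $T_\phi$. Let $\C|_\phi$ be the restriction of $\C$ to $T_\phi$. Put $U_\phi=U(\C|_\phi)$ and $L_\phi=U_\phi\langle\eta_1W_\phi\rangle$. The $L_\phi$ form a directed system of dg-subcategories with union $L$.

\medskip\noindent
{\bf Step 1.} \emph{For each $\phi$ there are $\psi\supseteq\phi$ and a chain map $\rho:L_\phi(X,Y)\to\C(X,Y)$, such that $\rho\eta_1\simeq\id$, and $\eta_1\rho$ is homotopic to the inclusion $i:L_\phi(X,Y)\to L_\psi(X,Y)$.}

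By the extension property, choose a quasi-isomorphism $e:Y\to Z$ with $(S,Z)$ transversal for all $S\in T_\phi$. Form $\psi$ by adding $(Z)$, these sequences $(S,Z)$, and $e$. For objects $V$ of $L_\phi$ put
\[
M(V)=\C(V,Z),\qquad M'(V)=L_\psi(V,Z).
\]

The operations $m_{n+1}(a_1,\ldots,a_n,x)$ make $M$ a left $A_\infty$-module over $\C|_\phi$, that is, a left dg $U_\phi$-module. If $f:V\to V'$ lies in $W_\phi$ then $(V,V',Z)$ is transversal. As $\C$ is strong, $f$ acts on $M$ by a chain homotopy equivalence. Hence the action extends to $L_\phi$, and we fix an extension. Also $M'$ is an $L_\phi$-module by multiplication.

The maps $\eta_{n+1}(a_1,\ldots,a_n,x)$ form a closed morphism $M\to M'$ of $A_\infty$-modules over $\C|_\phi$. This is the usual map that a functor induces on Yoneda modules. The identities it must satisfy are the functor equations for $\eta$ on the sequences $(S,Z)$. Its cone is an $A_\infty$-module over $\C|_\phi$, and so a dg $U_\phi$-module $P$ as in Lemma \ref{lift}, with $\theta=\eta_1$.

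Define $\alpha:L_\phi(X,Y)\to\C(X,Z)$ by $\alpha(u)=ue$. Let $r_e:L_\psi(X,Y)\to L_\psi(X,Z)$ be right multiplication by $\eta_1e$, which is a chain homotopy equivalence as $e\in W_\psi$. Lemma \ref{lift} gives
\begin{equation}\label{key}
\eta_1\alpha\simeq r_ei.
\end{equation}
The map $\mu=\alpha\eta_1:\C(X,Y)\to\C(X,Z)$ is $m_2(-,e)$ up to sign. It is a chain homotopy equivalence, since $(X,Y,Z)$ is transversal and $\C$ is strong. Let $\nu$ be a homotopy inverse, and put $\rho=\nu\alpha$. Then $\rho\eta_1\simeq\id$. Restricting \eqref{key} along $\eta_1$ gives $\eta_1\mu\simeq r_e\eta_1$, so
\[
r_e\eta_1\rho\simeq\eta_1\mu\nu\alpha\simeq\eta_1\alpha\simeq r_ei.
\]
Cancelling $r_e$ proves Step 1.

\medskip\noindent
{\bf Step 2.} The map $\eta_1$ is a graded split injection. Put $N=L(X,Y)/\C(X,Y)$ and $N_\phi=L_\phi(X,Y)/\C(X,Y)$. \emph{With $\psi$ as above, the inclusion $N_\phi\to N_\psi$ is null-homotopic.}

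Indeed, $\eta_1$ has the left homotopy inverse $\rho$, so the projection $L_\phi(X,Y)\to N_\phi$ has a right homotopy inverse. Its composite with $N_\phi\to N_\psi$ is null-homotopic, because $i\simeq\eta_1\rho$.

\medskip\noindent
{\bf Step 3.} \emph{The complex $N$ is contractible.}

As $L$ is a free graded category, $N=\bigoplus_wN_w$, where $w$ runs over composable words. A letter of $w$ is either a transversal sequence $S$ of positive length, contributing a factor $s^{-1}\C_S$, or one of the generators $g,g',h,h'$, contributing a shift of $k$. The one-letter word $(X,Y)$ is omitted.

Give a sequence of length $n$ the weight $2n-1$, give $g,g'$ weight 1, and give $h,h'$ weight 3. The weight of a word is the sum over its letters. On $N_w$ we have $d=d_w+d'$, where $d_w:N_w\to N_w$ is induced by $m_1$, and $d'$ maps $N_w$ into finitely many summands of smaller weight.

We define $\sigma$ on $N_w$ by induction on weight, so that $d\sigma+\sigma d=\id$ and each $\sigma(N_w)$ lies in some $N_\phi$. Suppose this is done in smaller weights. The map $z=\id-\sigma d':N_w\to N$ lands in some $N_\phi$, since only finitely many summands are involved. From $d^2=0$ we get $dd'=-d'd_w$, and so
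\[
dz=d_w+d'-(d'-\sigma dd')=d_w-\sigma d'd_w=zd_w.
\]
Thus $z$ is a chain map $(N_w,d_w)\to N_\phi$. By Step 2 there is $\sigma_w:N_w\to N_\psi$ with $z=d\sigma_w+\sigma_wd_w$. Setting $\sigma=\sigma_w$ on $N_w$ completes the induction.

The theorem now follows from Lemma \ref{filt}(a).\qed

\subsection{Proof of Proposition \ref{res}}\label{pf3}

Fix the objects and the set $T$. Non-unital pre-categories with these data, and strict functors, are the algebras over a coloured non-symmetric dg-operad. Its colours are the transversal pairs. It is freely generated by one operation for each transversal sequence of length at least 2, and its differential is given by the $A_\infty$-relations. We call these \emph{$T$-algebras}.

The free graded $T$-algebra on a family of modules is a direct sum over planar rooted trees. The regions of a tree are labelled by objects, so that each vertex reads a transversal sequence. The summand is a shift of the tensor product of the modules at the leaves.

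\medskip\noindent
{\bf The functor $R$.} We use the operadic bar--cobar construction \cite[Ch.~11]{LV}. Let $R(\C)$ be the free graded $T$-algebra on $s^{-1}{\rm B}\C$. Give it the unique differential for which the inclusions of the generators form an $A_\infty$-functor $\iota:\C\to R(\C)$.

We have $d^2=0$ by induction on length. If the functor equations hold in length less than $n$, then the failure of $\iota$ to commute with the bar differentials is a closed coderivation vanishing in those lengths. So the equation for $S$ of length $n$ prescribes $\partial_0\iota_S$ to be a $\partial_0$-cycle, as required.

Strict functors out of $R(\C)$ correspond to $A_\infty$-functors out of $\C$. So each $A_\infty$-functor $F$ induces a \emph{strict} $R(F)$ with $R(F)\iota=\iota F$, compatibly with composition.

To see that $\iota_1$ is a chain homotopy equivalence, draw a generator of length $n\ge2$ as a \emph{marked} vertex with $n$ leaves. Then $R(\C)(X,Y)$ is a sum over labelled trees with a factor $\C(V,V')$ at each leaf, in which some of the top vertices are marked. Here a top vertex is one whose inputs are all leaves. Each term of the differential does one of the following:
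\begin{itemize}
\item[(i)] applies $m_1$ at a leaf;
\item[(ii)] removes a mark, by the term $m_n(\iota_1,\ldots,\iota_1)$ in the functor equation;
\item[(iii)] lowers the number of leaves;
\item[(iv)] keeps the number of leaves and raises the number of vertices.
\end{itemize}
Filter first by the number of leaves and then by minus the number of vertices, so that only (i) and (ii) survive in the quotients. These split according to the underlying unmarked tree. The tree with no vertices gives $\iota_1\C(X,Y)$. For any other tree, pick a top vertex. The summand is then the cone of an isomorphism, from the part where this vertex is marked to the part where it is not. By Lemma \ref{filt}(a),(b), $\iota_1$ is a chain homotopy equivalence.

\medskip\noindent
{\bf The functor $Q$.} We build $T$-algebras $Q_n$ with strict functors $p:Q_n\to R(\C)$, starting from $Q_0=0$. To form $Q_{n+1}$, consider each pair $(z,a)$ of a homogeneous cycle $z\in Q_n(X,Y)$ and an element $a\in R(\C)(X,Y)$ with $da=p(z)$. Freely adjoin a generator $y$ with $dy=z$ and $p(y)=a$. Put $Q(\C)=\bigcup_nQ_n$.

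Then $p$ is surjective on cohomology, by the pairs with $z=0$, and is injective on cohomology by construction. No choices were made, so $Q(\C)$ is functorial for strict functors of $R(\C)$, and hence for all $A_\infty$-functors of $\C$.

The module $Q(\C)(X,Y)$ is free on the labelled trees with a generator at each leaf. Compare two such trees by their numbers of generators of each stage, starting from the highest stage, and break ties by the number of leaves minus the number of vertices. This order is well-founded. The differential lowers it, since it either replaces a generator by trees of earlier generators, or splits a vertex. So $Q(\C)(X,Y)$ is semi-free, and thus h-projective.

By Lemma \ref{transport}, $R(\C)$ and $Q(\C)$ are pre-categories, and $\iota,p$ are quasi-equivalences which match up the cohomology classes of quasi-isomorphisms. By naturality, $R(F)$ and $Q(F)$ preserve quasi-isomorphisms when $F$ does, and are quasi-equivalences when $F$ is.\qed

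\subsection{Proof of Proposition \ref{inv}(a)}\label{pf4}

Under either hypothesis, the complex of maps from $\C_S$ to the cone of $\Phi:\A(V,V')\to\A'(\Phi V,\Phi V')$ is acyclic. By Lemma \ref{filt}(c), $\Phi_*$ is a quasi-isomorphism on morphism complexes.

Let $G\in\Fun(\C,\A')$. For each object $X$, choose an object $rX$ of $\A$ and a closed $t_X:\Phi(rX)\to GX$ invertible in $H^0(\A')$. We extend these to cochains $r,t$ of degrees $1,0$ for which
\[
E=\partial r+rr\qquad\text{and}\qquad E'=\partial t+\Phi(r)t-tG
\]
vanish. For any $r,t$ we have
\[
\partial E+rE-Er=0,\qquad\partial E'+\Phi(r)E'+E'G=\Phi(E)t.
\]
Suppose $E,E'$ vanish in length less than $n$, and let $S=(X_0,\ldots,X_n)$. These identities say that $(E_S,E'_S)$ is a cycle for
\[
D(\beta,\gamma)=\bigl(\partial_0\beta,\ \partial_0\gamma-(-1)^{|\beta|}\Phi(\beta)t_{X_n}\bigr).
\]
This is the differential on maps from $\C_S$ to the cone of $a\mapsto\Phi(a)t_{X_n}$. That complex is acyclic, as multiplication by $t_{X_n}$ is a chain homotopy equivalence. Changing $(r_S,t_S)$ changes $(E_S,E'_S)$ by an arbitrary boundary, so the induction continues.

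For a quasi-isomorphism $f:X\to Y$, the equation $E'=0$ gives $\Phi(r_1f)t_Y=t_XG_1f$ in $H^0(\A')$. So $r_1f$ is invertible in $H^0(\A)$, and $r\in\Fun(\C,\A)$. By Lemma \ref{pointwise}, $t:\Phi r\to G$ is an isomorphism in $H^0$.\qed

\subsection{Proof of Proposition \ref{inv}(b)}\label{pf5}

Write $L=L(\C)$ and $L'=L(\C')$, with functors $\eta,\eta'$. The dg-functor $\Phi=L(F)$ is a homotopy equivalence by Corollary \ref{reflect}, and $\Phi\eta=\eta'F$.

\medskip\noindent
{\bf Essential surjectivity.} By part (a) for $\C'$, there is $r\in\Fun(\C',L)$ with $\Phi r\cong\eta'$. Then $\Phi rF\cong\Phi\eta$, so $rF\cong\eta$ by part (a) for $\C$. Any $G\in\Fun(\C,\B)$ is $\tilde G\eta$ for a dg-functor $\tilde G:L\to\B$, and then $G\cong F^*(\tilde Gr)$.

\medskip\noindent
{\bf Full faithfulness.} For a functor $G:\C\to\A$ to a dg-category, let $P(G)=\A\otimes{\rm B}^+\C\otimes\A$ be the twisted tensor product. This is an $\A$-bimodule with
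\[
P(G)(V,V')=\bigoplus_{S\in T}\A(V,GX_0)\otimes\C_S\otimes\A(GX_n,V').
\]
Composition in length 0 gives a map $P(G)\to\A$. Call a map of bimodules a \emph{$k$-equivalence} if it is a chain homotopy equivalence at each pair of objects.

\emph{The map $P(\eta)\to L$ is a $k$-equivalence.} Let $\Omega$ be the kernel of composition $L\otimes L\to L$, where the tensor product is over the set of objects. Composition splits as a map of graded $k$-modules, so the cone of $\Omega\to L\otimes L$ maps to $L$ by a $k$-equivalence. As $L$ is a free graded category, $\Omega$ is the free graded bimodule on the elements $\delta v=v\otimes1-1\otimes v$, for $v$ in the module of generators. The generators $s^{-1}{\rm B}\C$, together with $L\otimes L$, span a graded split sub-bimodule of the cone, and this is $P(\eta)$.

The quotient is a direct sum over the quasi-isomorphisms $f$. Each $f$ contributes the free bimodule on $\delta g,\delta h$ with $d(\delta h)=f\,\delta g$, and the free bimodule on $\delta g',\delta h'$ with $d(\delta h')=(\delta g')f$, up to shift. These are cones of multiplication by $f$, so they are contractible. This proves the claim. The same holds for $P(\eta')\to L'$.

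\emph{The map $P(\eta'F)\to L'$ is a $k$-equivalence.} Every object of $L'$ is isomorphic in $H^0(L')$ to one in the image of $\Phi$, so it is enough to check this at pairs $(\Phi X,\Phi Y)$. The map $P(\eta)(X,Y)\to P(\eta'F)(\Phi X,\Phi Y)$ is a chain homotopy equivalence on the quotients of the filtration by length, and so is one by Lemma \ref{filt}(b). Now use the previous claim.

It follows that the map of $L'$-bimodules $P(\eta'F)\to P(\eta')$ induced by $F$ is a $k$-equivalence. Let $K$ be its cone, so each $K(V,V')$ is a contractible complex. The complexes of bimodule maps from $P(\eta'F)$ and from $P(\eta')$ to $K$ have complete filtrations by length. Their quotients are products of complexes of $k$-linear maps into the $K(V,V')$, so both are acyclic. Hence the endomorphism complex of $K$ is acyclic, and $K$ is contractible as a bimodule.

Finally, let $G,G'\in\Fun(\C',\B)$. Extend them to dg-functors $L'\to\B$, making $\B$ into an $L'$-bimodule. Taking bimodule maps from $P(\eta'F)\to P(\eta')$ into $\B$ gives exactly
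\[
F^*:\Fun(\C',\B)(G,G')\longrightarrow\Fun(\C,\B)(GF,G'F).
\]
As $K$ is contractible, this is a chain homotopy equivalence.\qed

\end{document}
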